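\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{Optimal state-independent teleportation of an atomic state between two lossy cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schemes are presented for teleporting an unknown state between two single atoms
through the detection of cavity decay. The sending atom has one optical transition
and no memory qubit. A third ground level records whether it has emitted, so that
a weak excitation can be repeated on the same input. If its photons are detected
with efficiency $\eta$, the fidelity approaches one with success probability
$2\eta/(1+\eta)$, however large the loss on the receiver's side. With one further
measurement at the receiver the probability becomes $\min(1,2\eta)$, and the
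teleportation is asymptotically deterministic for $\eta\geq1/2$. Both values are
proved optimal for the respective resources, and in the second case the whole
trade-off with the fidelity is obtained. A third scheme has fidelity exactly one
and two to four times the success probability of the scheme by Zheng
[Phys. Rev. A 77, 044303 (2008)].
\end{abstract}
\maketitle

Teleportation [1] delivers an unknown quantum state to a distant party while its
carrier stays in place. Since the input cannot be copied, a failure that destroys
it cannot be made good by trying again. A teleportation scheme must therefore be
judged by its success probability per input qubit as well as by its fidelity.

Bose et al. [2] showed that an atomic state can be teleported by mixing the light
from two cavities on a beam splitter. Let $\eta$ and $\xi$ be the probabilities
that a photon emitted by the sending atom and by the receiving atom, respectively,
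is detected. In Ref. [2], and in its refinement with unequal excitation amplitudes
[3], undetected photons lower the fidelity. Two-photon schemes [4] remove this
error. So does the state-independent scheme of Zheng [5], whose two detection
cycles resemble the double heralding of Barrett and Kok [6]. These schemes succeed
with probability at most $\eta\xi/2$, and the related experiments [7] obey the same
limit. The repeat-until-success gate of Lim et al. [8] raises it to
$\eta\xi/(2-\eta\xi)$. Langenfeld et al. [9] instead reflect one photon from both
cavities. Loss before the sender is then harmless, but loss after it damages the
qubit, so a faithful transfer succeeds with probability at most $\eta$.
Teleportation that is deterministic in spite of inefficient detection has relied
on a separate memory qubit, which holds the input while entanglement is being
heralded [10].

In this paper we determine what can be achieved without such a memory qubit, by a
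sender that emits from a single level. We write the success probability as $P$ and
the fidelity as $F=1-2\epsilon/3$. With the optical setup of Ref. [5] and one more
ground level in the sending atom, we reach
\begin{equation}
P\rightarrow\frac{2\eta}{1+\eta},\qquad \epsilon\rightarrow0, \tag{1}
\end{equation}
for every $\xi>0$. The beam splitter can thus be placed next to the sender, and the
length of the fiber affects only the duration. If the receiver can also perform a
two-outcome measurement on a three-level atom, we approach
\begin{equation}
P=\min\left\{1,\ \frac{2\eta}{(\sqrt{1-\epsilon}-\sqrt{\epsilon})^{2}}\right\} \tag{2}
\end{equation}
for every $0\leq\epsilon<1/2$. We prove that Eq. (1) is optimal for two such atoms
and photon counting, and that Eq. (2) is optimal for any receiver. With a fourth
ground level at the sender we also obtain $F=1$ exactly and
$P\rightarrow2\eta\xi/(1+\xi)$. In all three schemes $P$ and $F$ are independent of
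the input.

Several ingredients are known. Heralding by one click after weak excitation is due
to Cabrillo et al. [11]. Flagging an error by a level outside the qubit is the idea
of erasure conversion [12]. A damped qubit can be rebalanced by weak measurement
and feed-forward, and restored exactly if the environment can be observed [13].
Here the environment is inaccessible, and a loss is inferred from the sender's own
level together with the silence of the detectors. The mechanism behind Eq. (2) is
that, after a first click, a lost photon can be made to complete the teleportation.

Each atom has one bright ground level $\ket g$, and its other ground levels are
dark. The transition $\ket g\leftrightarrow\ket e$ is resonant with the cavity, and
$\ket e$ decays only to $\ket g$, as in Ref. [5]. Atom 1, the sender, has dark
levels $\ket a$ and $\ket b$. Atom 2, the receiver, has a dark level $\ket f$.
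Rotations among ground levels are taken to be ideal. The two cavities are
identical, and their outputs meet on a balanced beam splitter followed by detectors
$D_\pm$, which need not resolve photon number.

A \emph{cycle} consists of a short pulse $\ket g\rightarrow\ket e$ on both atoms
and a wait until all excitation has decayed. An atom in $\ket g$ emits one photon
and returns to $\ket g$, and the dark levels are untouched. For coupling strength
$g_0$, cavity decay rate $\kappa$ and spontaneous emission rate $\Gamma$, the photon
leaves through the mirror with probability [14]
\begin{equation}
p_c=\frac{\kappa}{\kappa+\Gamma}\,\frac{4g_0^2}{4g_0^2+\kappa\Gamma}. \tag{3}
\end{equation}
The efficiencies $\eta$ and $\xi$ include $p_c$, the transmission and the detector
efficiency. Write the state before a cycle as
$\Psi=\Psi_{dd}+\Psi_{gd}+\Psi_{dg}+\Psi_{gg}$, where the subscripts say whether
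atoms 1 and 2 are bright ($g$) or dark ($d$). After the cycle the state is a mixture
of the unnormalized branches
\begin{align}
\text{no click:}\quad&\Psi_{dd},\quad\sqrt{1-\eta}\,\Psi_{gd},\quad
\sqrt{1-\xi}\,\Psi_{dg},\quad\sqrt{1-\zeta}\,\Psi_{gg};\nonumber\\
\text{click:}\quad&\sqrt\eta\,\Psi_{gd}+\sqrt\xi\,\Psi_{dg},\quad
\sqrt\zeta\,\Psi_{gg}, \tag{4}
\end{align}
with $\zeta=\eta+\xi-\eta\xi$. A single photon at $D_\pm$ actually gives
$(\sqrt\eta\,\Psi_{gd}\pm\sqrt\xi\,\Psi_{dg})/\sqrt2$. We always remove the sign by
a phase flip on the level $\ket g$ of atom 2 and merge the two outcomes. A
\emph{check} is a fluorescence measurement that tells whether an atom is bright. It
preserves coherence among the dark levels, and it can be made by repeating the cycle
on that atom alone.

The whole procedure is a sequence of rounds. At the start of a round atom 1 holds
$\ket\psi=\alpha\ket a+\beta\ket b$ and atom 2 is reset to $\ket f$. The round ends
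in success ($s$), in failure ($f$), or with the qubit back in atom 1, in which case
it is repeated ($r$). For each ending, with Kraus operators $K$ acting on the qubit,
define
\begin{equation}
w=\tfrac12\sum_K\tr K^\dagger K,\qquad d=w-\tfrac14\sum_K|\tr K|^2 . \tag{5}
\end{equation}
A real operator $\diag(x,x')$ contributes $(x^2+x'^2)/2$ to $w$ and $(x-x')^2/4$ to
$d$. An operator $x\ket b\!\bra a$ contributes $x^2/2$ to both. For a whole protocol,
$P$ and $\epsilon$ are defined as $w$ and $d/w$ of its successful outcomes. Then
$F=1-2\epsilon/3$ is the fidelity averaged over pure inputs and conditioned on
success.

Before each round we apply a random Clifford rotation to the qubit, and afterwards
we undo it on whichever atom holds the qubit. In the Pauli expansion of $K$ this
twirl [15] removes the cross terms and equalizes the three Pauli errors. Each ending
therefore occurs with the input-independent probability $w$ and carries a uniformly
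random Pauli error with probability $d/w$. Consequently $P$ and $F$ do not depend on
$\ket\psi$, and the mean number of rounds is $1/(w_s+w_f)$. Summing a geometric
series, the probability of succeeding with no error in any round is
$(w_s-d_s)/(w_s+w_f+d_r)$. This is a lower bound on $P(1-\epsilon)$, so
\begin{equation}
P=\frac{w_s}{w_s+w_f},\qquad
\epsilon\leq\frac{d_s}{w_s}+\frac{d_r}{w_s+w_f}. \tag{6}
\end{equation}

A round of the first scheme begins with the weak rotations
\begin{equation}
\ket a_1\rightarrow\sqrt{1-p}\ket a_1+\sqrt p\ket g_1,\qquad
\ket f_2\rightarrow\sqrt{1-q}\ket f_2+\sqrt q\ket g_2, \tag{7}
\end{equation}
followed by one cycle. If there is no click, atom 1 is checked. A bright result means
that its photon was lost, and the scheme fails. After a dark result the round is
repeated. If there is a click, Eq. (4) gives the branch
\begin{equation}
\Omega=\sqrt{\eta p(1-q)}\,\alpha\ket g\ket f
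+\sqrt{\xi q}\,\bigl(\sqrt{1-p}\,\alpha\ket a+\beta\ket b\bigr)\ket g \tag{8}
\end{equation}
and the two-photon branch $\sqrt{\zeta pq}\,\alpha\ket g\ket g$, where the first ket
refers to atom 1. We now rotate atom 1 according to
\begin{equation}
\ket g\rightarrow\cos\theta\ket g-\sin\theta\ket b,\qquad
\ket b\rightarrow\sin\theta\ket g+\cos\theta\ket b, \tag{9}
\end{equation}
with $\tan^2\theta=\eta p(1-q)/(\xi q)$. Put $t=\sin^2\theta$, so that
$\xi qt=\eta p(1-q)(1-t)$. Then $\Omega$ becomes
\begin{equation}
\sqrt{\xi qt}\,\ket g\bigl(\alpha\ket f+\beta\ket g\bigr)
+\sqrt{\xi q}\,\bigl(\sqrt{1-p}\,\alpha\ket a+\cos\theta\,\beta\ket b\bigr)\ket g
-\sqrt{\eta p(1-q)t}\,\alpha\ket b\ket f . \tag{10}
\end{equation}
Both atoms are checked in turn, starting with atom 1. If atom 1 is bright, we stop
there: the round is a success and atom 2 holds the input in the basis
$\ket f,\ket g$. Otherwise the round is repeated if atom 2 is bright, and fails if it
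is dark. Including the two-photon branch, the Kraus operators in the logical basis
$(a,b)$ are
\begin{align}
s:\quad&\sqrt{\xi qt}\;\diag(1,1),\qquad\sqrt{\zeta pq(1-t)}\,\ket b\!\bra a;\nonumber\\
r:\quad&\sqrt{1-\xi q}\;\diag(\sqrt{1-p},1),\qquad
\sqrt{\xi q}\;\diag(\sqrt{1-p},\cos\theta),\qquad
\sqrt{\zeta pqt}\,\ket b\!\bra a . \tag{11}
\end{align}
From these, and from $w_s+w_f=1-w_r$, we find
\begin{align}
w_s&=\tfrac12p(1-t)\,[2\eta(1-q)+\zeta q],\qquad d_s=\tfrac12\zeta pq(1-t),\nonumber\\
w_s+w_f&=\tfrac12p\,[1+\eta(1-q)(1-t)-\zeta qt],\nonumber\\
d_r&=\tfrac14(1-\xi q)(1-\sqrt{1-p})^2+\tfrac14\xi q(\sqrt{1-p}-\cos\theta)^2
+\tfrac12\zeta pqt . \tag{12}
\end{align}
The probability of success is therefore
\begin{equation}
P=\frac{(1-t)\,[2\eta(1-q)+\zeta q]}{1+\eta(1-q)(1-t)-\zeta qt}. \tag{13}
\end{equation}
Since $|\sqrt{1-p}-\sqrt{1-t}|\leq\max(p,t)$ and $\xi qt\leq\eta p$, we have
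$d_r\leq p(p+\eta t+2\zeta qt)/4$. Choose $p=\xi q^2$, which gives $t\leq q$. Then
Eq. (6) yields
\begin{equation}
\epsilon\leq\frac{q}{2\eta(1-q)}+\frac{q(1+3q)}{2(1-q^2)} . \tag{14}
\end{equation}
Letting $q\rightarrow0$ proves Eq. (1), uniformly in $\xi$. The mean number of rounds
is asymptotically $2/[(1+\eta)\xi q^2]$.

In the first scheme every photon lost from atom 1 destroys the qubit. The second
scheme avoids this after the first click. It gives atom 2 a second dark level
$\ket m$ and uses the measurement
\begin{equation}
M_1=\tfrac1{\sqrt2}\ket f\!\bra g+\ket m\!\bra m,\qquad
M_2=\tfrac1{\sqrt2}\ket f\!\bra g+\ket m\!\bra f, \tag{15}
\end{equation}
which satisfies $M_1^\dagger M_1+M_2^\dagger M_2=1$ and can be performed with an
auxiliary qubit at the receiver. Fix $q$, an integer $n$ and a number $\lambda\geq1$,
and treat $p$ as small. We call
\begin{equation}
Z\bigl[\ket\psi\ket f+y\,\alpha\ket g\ket m\bigr]+O(p) \tag{16}
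\end{equation}
a \emph{linked state} of strength $k=Z^2y^2$, and likewise the state with $\beta$ in
place of $\alpha$. Here $Z>0$ is independent of $p$, $y=O(\sqrt p)$, and both are
known from the measurement record. The round starts as before, with the same
treatment of the no-click outcome. After a click we relabel $\ket g\rightarrow\ket f$
and $\ket f\rightarrow\ket m$ in atom 2. This turns Eq. (8) into a linked state of
strength $\eta p(1-q)$.

A linked state is processed by the following step, in which $a$ and $b$ are
interchanged for a state of the $\beta$ type. We apply Eq. (9) to atom 1 with
$\theta=y\sqrt{\lambda/(1-q)}$, and the second rotation of Eq. (7) to atom 2. Up to
terms $O(p)$ this gives
\begin{align}
\Psi_{dd}&=Z\sqrt{1-q}\ket\psi\ket f, &
\Psi_{gd}&=\sqrt k\ket g\bigl(\alpha\ket m+\sqrt\lambda\,\beta\ket f\bigr),\nonumber\\
\Psi_{dg}&=Z\sqrt q\ket\psi\ket g, &
\Psi_{gg}&=\sqrt{k\lambda q/(1-q)}\;\beta\ket g\ket g . \tag{17}
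\end{align}
We then run a cycle. If there is no click, both atoms are checked. When atom 1 is
dark it holds $\ket\psi$, and the round is repeated. When both are bright the round
fails. When only atom 1 is bright, its photon has been lost, but atom 2 is left in
\begin{equation}
\sqrt{(1-\eta)k}\,\bigl(\alpha\ket m+\sqrt\lambda\,\beta\ket f\bigr), \tag{18}
\end{equation}
and the round is a success. If there is a click, we measure atom 2 with Eq. (15). The
two outcomes turn $\sqrt\eta\,\Psi_{gd}+\sqrt\xi\,\Psi_{dg}$ into
\begin{equation}
Z\sqrt{\xi q/2}\ket\psi\ket f+\sqrt{\eta k}\,\alpha\ket g\ket m
\quad\text{and}\quad
Z\sqrt{\xi q/2}\ket\psi\ket f+\sqrt{\lambda\eta k}\,\beta\ket g\ket m . \tag{19}
\end{equation}
Both are again linked states. Their total strength is $\gamma k$, where
\begin{equation}
\gamma=\eta(1+\lambda). \tag{20}
\end{equation}
The step is applied up to $n$ times. A linked state that remains after that is rotated
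by Eq. (9) with $\theta=y\sqrt\lambda$, and the atoms are checked without a cycle. The
outcomes are treated as in the no-click case, with $k$ replacing $(1-\eta)k$ in
Eq. (18).

A round has finitely many branches, so we can add their contributions order by order
in $p$. The two-photon branches have total weight $O(pq)$, with a constant that depends
only on $n$ and $\lambda$. Whatever becomes of them, they change each $w$ and $d$ by at
most this amount. Among the other branches, every repeat operator is a multiple of the
identity plus $O(p)$, and so contributes $O(p^2)$ to $d_r$. Every success operator is a
multiple of $\diag(1,\sqrt\lambda)$ or $\diag(\sqrt\lambda,1)$ plus $O(p)$. The squares
of these multiples sum to $\eta p(1-q)G_n$, where
\begin{equation}
G_n=(1-\eta)\sum_{i=0}^{n-1}\gamma^i+\gamma^n . \tag{21}
\end{equation}
Failure arises, to order $p$, only from a loss in the first cycle. Taking
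$p\rightarrow0$ and then $q\rightarrow0$, we obtain
\begin{equation}
\frac{w_s}p\rightarrow\frac{\gamma G_n}2,\qquad
\frac{w_f}p\rightarrow\frac{1-\eta}2,\qquad
\frac{d_r}p\rightarrow0,\qquad
\frac{d_s}{w_s}\rightarrow\epsilon_\lambda\equiv\frac{(\sqrt\lambda-1)^2}{2(1+\lambda)} . \tag{22}
\end{equation}
By Eq. (6), the limiting error is at most $\epsilon_\lambda$ and
\begin{equation}
P\rightarrow\frac{\gamma G_n}{\gamma G_n+1-\eta}. \tag{23}
\end{equation}
Now let $n\rightarrow\infty$. For $\gamma<1$ we have
$G_n\rightarrow(1-\eta)/(1-\gamma)$ and $P\rightarrow\gamma$. For $\gamma\geq1$ the sum
$G_n$ diverges and $P\rightarrow1$. As $\lambda$ runs over $[1,\infty)$,
$\epsilon_\lambda$ covers $[0,1/2)$, and
$(\sqrt{1-\epsilon_\lambda}-\sqrt{\epsilon_\lambda})^2=2/(1+\lambda)$. Hence Eq. (2) is
approached. In particular, $\lambda=1$ gives $F\rightarrow1$ with
$P\rightarrow\min(1,2\eta)$.

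The third scheme and the optimality proofs both need the following inequality. Let a
protocol with $\epsilon\leq1/2$ have success operators $K_h$, with singular values
$s_{1h}\geq s_{2h}$. Then
\begin{equation}
S\equiv\sum_hs_{2h}^2\ \geq\ P\,(\sqrt{1-\epsilon}-\sqrt\epsilon)^2 . \tag{24}
\end{equation}
To see this, put $u_h=(s_{1h}+s_{2h})/2$ and $v_h=(s_{1h}-s_{2h})/2$, so that
$\sum_h(u_h^2+v_h^2)=P$. Since $|\tr K_h|\leq2u_h$, we have
$\sum_hu_h^2\geq P(1-\epsilon)$ and hence $\sum_hv_h^2\leq P\epsilon$. The triangle
inequality applied to $s_{2h}=u_h-v_h$ gives Eq. (24).

To make the fidelity exactly one, we combine the repeated rounds with the second
detection cycle of Refs. [5,6]. Atom 1 is given one more dark level $\ket c$, and we
take $p<q$. The round is unchanged up to Eq. (8). We then transfer $\ket g$ to $\ket c$
in atom 1, apply Eq. (9) with $\sin^2\theta=p(1-q)/q$, and interchange $\ket f$ and
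$\ket g$ in atom 2. This leads to
\begin{equation}
\sqrt{\eta p(1-q)}\,\alpha\ket c\ket g+\sqrt{\xi q}\,
\bigl(\sqrt{1-p}\,\alpha\ket a+\cos\theta\,\beta\ket b+\sin\theta\,\beta\ket g\bigr)\ket f .
\tag{25}
\end{equation}
The two-photon branch has become $\ket c\ket f$ and cannot emit. A click in a second
cycle therefore leaves exactly
\begin{equation}
\sqrt{\eta\xi p(1-q)}\,\bigl(\alpha\ket c\ket g+\beta\ket g\ket f\bigr). \tag{26}
\end{equation}
Measuring atom 1 in the basis $(\ket c\pm\ket g)/\sqrt2$ and correcting the sign
completes the round. If there is no second click, we check both atoms, and also test
atom 1 for $\ket c$ by interchanging $\ket c$ and $\ket g$ and checking again. Any
bright result is a failure. Otherwise the round is repeated, with Kraus operator
$\sqrt{\xi q}\,\diag(\sqrt{1-p},\cos\theta)$. Together with the first repeat operator
of Eq. (11), this gives
\begin{equation}
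w_s=\eta\xi p(1-q),\qquad d_s=0,\qquad
w_s+w_f=\tfrac12p\,[1+\xi(1-q)],\qquad d_r=O(p^2) \tag{27}
\end{equation}
at fixed $q$, so that $\epsilon=O(p)$.

No hidden error remains in this scheme. The record determines the overall operator
$K_h$ up to a scalar, and $K_h$ is invertible. The receiver finally applies the
contraction $s_{2h}K_h^{-1}$. This takes only rotations, a partial transfer of one of
the levels $\ket f,\ket m$ to $\ket g$, and a check. When the check is dark the output
is exactly the input, and this happens with total probability $S$ for every input. By
Eqs. (6), (24) and (27), as $p\rightarrow0$ and then $q\rightarrow0$,
\begin{equation}
F=1,\qquad P\rightarrow\frac{2\eta\xi}{1+\xi}. \tag{28}
\end{equation}
This is $4/(1+\xi)$ times the value $\eta\xi/2$ of Ref. [5]. It also exceeds
$\eta\xi/(2-\eta\xi)$ unless $\eta=\xi=1$.

We now prove that Eqs. (1) and (2) are optimal. Consider any adaptive protocol with
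two-way classical communication. Atom 1 may have any finite number of ground levels and
undergo arbitrary local operations and measurements. Its only quantum link to the rest
of the apparatus is through cycles, in which the single level $\ket g$ emits. We
distinguish two classes. In class I, atom 2 also has one bright level and any finite
number of dark ones, it is subject to rotations and checks, and the photons of each
cycle are counted behind a passive linear network. In class II, the rest of the
apparatus is a single party, which obtains each photon of atom 1 with probability
$\eta$ and may store and process it in any way. The first scheme belongs to class I and
the second to class II. We shall show that
\begin{equation}
S\leq\frac{2\eta}{1+\eta}\quad\text{(class I)},\qquad
S\leq2\eta\quad\text{(class II)}. \tag{29}
\end{equation}
Together with Eq. (24), these are the required bounds. It suffices to treat protocols
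with a bounded number of steps, since the others are limits of these.

Let atom 1 start in the state $\ket a\ket a+\ket b\ket b$ with a reference qubit $R$.
Split every operation into single Kraus operators and record every lost photon, so that
each history is described by an unnormalized vector $\Psi$. Let $L(\Psi)\geq\ell(\Psi)$
be the eigenvalues of its reduced operator on $R$, and let $T=L+\ell=\|\Psi\|^2$. A
completed successful history has $\ell=s_{2h}^2$. We use two facts.

(i) The reduced operators of the branches of an operation add up to that of the parent.
The smallest eigenvalue is superadditive, so the sum of $\ell$ over the branches cannot
exceed the parent's $\ell$.

(ii) If $\Psi=\ket x_R\otimes\chi+\Xi$, then projecting $R$ on the vector orthogonal to
$\ket x$ gives $\ell(\Psi)\leq L(\Xi)\leq\|\Xi\|^2$.

By (i) we may stop any history and credit it with its current $\ell$, and the sum of the
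credits bounds $S$. We append a complete measurement of atom 1 to the protocol, which
does not affect the output. To each running history we assign a potential $\Phi$ with
two properties: no step increases the sum of potentials and credits, and $\Phi\geq\ell$
after the final measurement. Then $S$ is at most the initial value of $\Phi$.

For class II we maintain a decomposition $\Psi=\Psi_0+\Xi$, in which $\Psi_0$ is a
product between ($R$, atom 1) and the receiver, and we put
\begin{equation}
\Phi=\eta T+(1-\eta)\|\Xi\|^2 . \tag{30}
\end{equation}
Initially $\Xi=0$ and $\Phi=2\eta$. A local operation on either side acts on both terms,
keeps $\Psi_0$ a product, and conserves the sum of $\Phi$. For a cycle let
$\Pi=\ket g\!\bra g$ on atom 1. The branch without loss is
$(1-\Pi)\Psi\ket0+\sqrt\eta\,\Pi\Psi\ket1$, where the last ket is the photon number at
the receiver. We take its product term to be $(1-\Pi)\Psi_0\ket0$. Its potential is then
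\begin{equation}
\eta\bigl[T-(1-\eta)\|\Pi\Psi\|^2\bigr]
+(1-\eta)\bigl[\|\Xi\|^2-\|\Pi\Xi\|^2+\eta\|\Pi\Psi\|^2\bigr]
=\Phi-(1-\eta)\|\Pi\Xi\|^2 . \tag{31}
\end{equation}
We stop the loss branch $\sqrt{1-\eta}\,\Pi\Psi$. Because $\Pi$ has rank one, $R$
factors out of $\Pi\Psi_0$. By (ii) the credit is at most $(1-\eta)\|\Pi\Xi\|^2$, which
is just the decrease in Eq. (31). After the final measurement $R$ again factors out of
$\Psi_0$. Then $\ell\leq\|\Xi\|^2$ and $\ell\leq T$, so $\ell\leq\Phi$. This proves the
second bound in Eq. (29).

For class I we show at the same time that every running history has the form
\begin{equation}
\Psi=\chi_{R1}\otimes\ket{z'}_2+\ket z_1\otimes\varphi_{R2},\qquad
\langle z|z\rangle=1, \tag{32}
\end{equation}
and we put
\begin{equation}
(1+\eta)\Phi=\eta T+(1-\eta)L(\varphi). \tag{33}
\end{equation}
Initially $\varphi=0$ and $\Phi=2\eta/(1+\eta)$. An operation on atom 1 with Kraus
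operators $N_j$ multiplies $\varphi$ by $\|N_j\ket z\|$, and so conserves the sum of
$\Phi$. A rotation of atom 2 leaves $\Phi$ unchanged. In a check of atom 2, the dark
outcome projects $\varphi$ and cannot increase $L(\varphi)$, while the bright outcome has
the form (32) with $\varphi=0$. Exciting one atom alone amounts to a check of that atom.

It remains to treat a cycle on both atoms. Let $\mu=|\langle g|z\rangle|^2$ and
$\Psi_{gd}=\ket g_1\otimes\varphi'$. The first term of Eq. (32) contributes to
$\varphi'$ a vector from which $R$ factors out, so (ii) gives
\begin{equation}
\ell(\varphi')\leq\mu L(\varphi). \tag{34}
\end{equation}
We stop all two-photon branches, which are multiples of $\Psi_{gg}$ and have $\ell=0$.
We also stop $\sqrt{1-\eta}\,\Psi_{gd}$, with credit $(1-\eta)\ell(\varphi')$. Three
kinds of branch keep running, and each has the form (32). The branch $\Psi_{dd}$ has a
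new $\varphi$ with $L\leq(1-\mu)L(\varphi)$. The branch in which only atom 2 emitted and
its photon was lost has $\varphi=0$. The one-click branches are
$A_j\Psi_{gd}+B_j\Psi_{dg}$ with $\sum_j|A_j|^2=\eta$, and their new $\varphi$ is
$A_j\varphi'$. The running branches have total squared norm at most
$T-(1-\eta)\|\varphi'\|^2$, and $\|\varphi'\|^2=L(\varphi')+\ell(\varphi')$. Hence
$1+\eta$ times the new sum of potentials and credits is at most
\begin{align}
&\eta\bigl[T-(1-\eta)\|\varphi'\|^2\bigr]
+(1-\eta)\bigl[(1-\mu)L(\varphi)+\eta L(\varphi')\bigr]+(1-\eta^2)\ell(\varphi')\nonumber\\
&\qquad=\eta T+(1-\eta)\bigl[(1-\mu)L(\varphi)+\ell(\varphi')\bigr]\leq(1+\eta)\Phi, \tag{35}
\end{align}
where the last step uses Eq. (34). After the final measurement $\ell\leq L(\varphi)$ by
(ii), and $\ell\leq T/2$, so $\ell\leq\Phi$. This proves the first bound in Eq. (29),
for any $\xi$.

The bounds rest on the rank of $\Pi$. They do not apply to a sender with a separate
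memory qubit, to one in which two levels radiate indistinguishably, or to light reflected
from the sender. We have not shown that Eq. (28) is optimal among exactly faithful
schemes. The messages sent back to the sender are essential. For $\eta\leq1/2$, Gamal et
al. [16] show that any deterministic protocol that uses amplitude damping channels of
transmission $\eta$ with only forward messages has $\epsilon\geq(1-\eta)/2$. At $P=1$,
Eq. (2) gives the smaller value $\epsilon=1/2-\sqrt{\eta(1-\eta)}$.

Cavity decay, spontaneous emission and detection inefficiency are fully included above
through $\eta$ and $\xi$. The checks need not be efficient either. A check of atom 1 made
of $\nu$ cycles misses a bright atom with probability $(1-\eta)^\nu$, and similarly for
atom 2. By the union bound, $\nu$ needs to grow only logarithmically with the number of
checks. Dark counts, errors in the rotations and ground-state dephasing are not included.
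They matter more than in Ref. [5], because the qubit must survive many rounds, each with a
classical exchange between the nodes. The first two schemes also need a stable optical
phase between the arms. In Eq. (26) a phase common to the two cycles cancels. The second
scheme converges slowly, since the expansion (16) requires $p\ll(\xi q/2)^{n+1}$, and it
serves mainly to establish the ultimate limit.

The levels can be chosen in Cs. The closed transition from the hyperfine state
$\ket{4,4}$ of $6S_{1/2}$ to $\ket{5,5}$ of $6P_{3/2}$ provides $\ket g$ and $\ket e$, and
sublevels of the lower ground hyperfine manifold provide the dark states. For the
parameters used in Ref. [5], $(g_0,\kappa,\Gamma)=2\pi\times(34,4.1,2.6)$ MHz and a
detector efficiency of 0.6, Eq. (3) gives $p_c\simeq0.61$ and $\eta=\xi\simeq0.366$. The
limiting success probabilities at unit fidelity are then 0.54, 0.73 and 0.20 for the three
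schemes. With the same cycles, $\eta\xi/2\simeq0.067$; Ref. [5] quotes about 0.15 for its
own pulse sequence. The first scheme is already close to its limit at $q=0.02$ and
$p=0.002$. There Eqs. (6), (12) and (13) give $P\simeq0.50$ and $F\geq0.986$, with about
750 rounds on average.

In summary, a ground level that records the sender's emission allows teleportation via
cavity decay to be attempted many times on a single input. As the fidelity tends to one,
the best success probability is $2\eta/(1+\eta)$ for two single-transition atoms and
photon counting, and $\min(1,2\eta)$ for an arbitrary receiver. Neither depends on the
loss in the receiver's arm. For a sender that emits from one level and has no memory
qubit, an efficiency of one half is thus necessary and sufficient for asymptotically
deterministic and faithful teleportation.

\begin{thebibliography}{16}
\bibitem{1} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, and
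W. K. Wootters, Phys. Rev. Lett. 70, 1895 (1993).
\bibitem{2} S. Bose, P. L. Knight, M. B. Plenio, and V. Vedral, Phys. Rev. Lett. 83,
5158 (1999).
\bibitem{3} G. Chimczak and R. Tana\'s, Phys. Rev. A 79, 042311 (2009), arXiv:0904.1232.
\bibitem{4} J. Cho and H.-W. Lee, Phys. Rev. A 70, 034305 (2004); B. Yu, Z.-W. Zhou,
Y. Zhang, G.-Y. Xiang, and G.-C. Guo, Phys. Rev. A 70, 014302 (2004).
\bibitem{5} S.-B. Zheng, Phys. Rev. A 77, 044303 (2008), arXiv:1205.0981.
\bibitem{6} S. D. Barrett and P. Kok, Phys. Rev. A 71, 060310(R) (2005).
\bibitem{7} S. Olmschenk et al., Science 323, 486 (2009); C. N\"olleke et al., Phys. Rev.
Lett. 110, 140403 (2013).
\bibitem{8} Y. L. Lim, A. Beige, and L. C. Kwek, Phys. Rev. Lett. 95, 030505 (2005).
\bibitem{9} S. Langenfeld et al., Phys. Rev. Lett. 126, 130502 (2021), arXiv:2105.04338.
\bibitem{10} W. Pfaff et al., Science 345, 532 (2014). For other uses of spare qubits, see
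G. Chimczak, R. Tana\'s, and A. Miranowicz, Phys. Rev. A 71, 032316 (2005), and
E. T. Campbell and S. C. Benjamin, Phys. Rev. Lett. 101, 130502 (2008).
\bibitem{11} C. Cabrillo, J. I. Cirac, P. Garc\'ia-Fern\'andez, and P. Zoller, Phys. Rev. A
59, 1025 (1999).
\bibitem{12} Y. Wu, S. Kolkowitz, S. Puri, and J. D. Thompson, Nat. Commun. 13, 4657 (2022).
\bibitem{13} A. N. Korotkov and K. Keane, Phys. Rev. A 81, 040103(R) (2010); C.-Q. Wang et
al., arXiv:1402.4921; K. Wang, X. Zhao, and T. Yu, arXiv:1404.4110.
\bibitem{14} G. Cui and M. G. Raymer, Opt. Express 13, 9660 (2005).
\bibitem{15} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A
54, 3824 (1996).
\bibitem{16} A. Gamal et al., arXiv:2611.20118 (2026).
\end{thebibliography}
\end{document}
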